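# Universal long-time Coulomb dynamics of 2D magnetoexcitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the long-time four-wave-mixing (FWM) response of quantum well excitons in the lowest Landau level from the complete Coulomb Hamiltonian of two electrons and two holes. Exchange is kept exactly, and the electron and hole subband profiles are arbitrary. We show that the optically active Hamiltonian equals the generator of a random walk on the relative angular momentum plus a strictly positive potential. Consequently, no confinement along the growth axis binds an optically active biexciton, singlet or triplet. We obtain the low-frequency memory function with a controlled remainder, and from it the negative-delay tail of the time-integrated signal to all orders in the inverse logarithm of the delay. For given pulses and dephasing, the amplitude of the tail is fixed by the magnetoexciton mass and does not depend on the strength of the electron-hole asymmetry. It is more than four times the amplitude given by the separable-potential model at the same mass. For a thin well with mean electron-hole displacement $d$, the coupling constant is $(d/l)^2$, where $l$ is the magnetic length.

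## I. INTRODUCTION

When the probe pulse follows the pump, the four-wave-mixing (FWM) signal records the evolution of two electron-hole (*e-h*) pairs. It therefore measures four-particle Coulomb correlations, which enter the third-order polarization through a memory kernel [1].

A strong perpendicular magnetic field confines the carriers of a quantum well (QW) to the lowest Landau level (LLL). If electrons and holes have the same charge profile, magnetoexcitons of zero momentum do not interact [2]. Bychkov and Rashba [3] showed that *e-h* asymmetry restores the interaction and can bind a biexciton even when it is arbitrarily weak. Its importance for FWM was recognized in Ref. [4].

The work closest to ours is that of Shahbazyan, Primozich and Perakis (SPP) [5]. They found an analytic memory kernel and predicted, for repulsive interactions, a time-integrated (TI) signal that decays as $\tau^{-2}(1+|G|\ln 2D|\tau|)^{-4}$ at negative delay $\tau$. Here $G$ is a coupling constant and $D$ is a cutoff. Their solution replaces the asymmetric interaction by a separable Gaussian of adjustable sign, strength and range $a$. It also assumes that $a$ exceeds the magnetic length $l$, and drops the symmetric part of the exciton-exciton interaction. The microscopic asymmetric interaction, however, is not separable, and in a thin well it is much weaker than the part that is dropped.

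Later treatments of the 2D exciton continuum, at zero field, use a truncated exciton basis [6], an effective pseudopotential [7], or structureless bosons [8]. Biexciton binding in the LLL has been examined with trial functions [9]. For potential scattering of point particles, the inverse-logarithmic threshold law and the associated $1/(t\ln^2t)$ decay are established [10]. Those theorems do not cover the present problem, in which two Coulomb-bound pairs can exchange partners and there is no gap to their internal excitations.

Here we treat the four-particle LLL problem without these approximations. We first show that its optically active part is exactly

$$
(h\psi)_m=4\sum_{n\equiv m\ ({\rm mod}\,2)}u_{mn}(\psi_m-\psi_n)+W_m\psi_m,\qquad u_{mn}>0,\quad W_m>0 .\tag{1}
$$

Here $m$ is a relative angular momentum, $W_m$ are the pseudopotentials of the asymmetry, and the energy is measured from that of two excitons at rest. The signs in Eq. (1) exclude a biexciton. They also allow us to prove that the two-exciton forward amplitude is

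$$
\mathcal T(\omega)=\frac{J}{\ln(-E_s/\omega)}+O(|\omega|^{1/10}),\qquad J=\frac{2}{Ml^2},\tag{2}
$$

for every asymmetric well. In this formula $M$ is the magnetoexciton mass, $E_s>0$ is a scattering energy, and $\hbar=1$. The resulting signal is

$$
\text{TI-FWM}\propto\frac{J^2}{\tau^2\Lambda^4}\left[1-\frac{3\pi^2}{2\Lambda^2}+\dots\right],\qquad \Lambda=\ln(E_s|\tau|)+\gamma_E,\tag{3}
$$

where $\gamma_E$ is Euler's constant. We give the prefactor and sum the whole series in $1/\Lambda$. Equation (3) is the full asymptotic signal when the pump satisfies the spectral condition of Sec. VI. For an arbitrary short pump it is a lower bound on the delay-averaged signal.

Sections II and III set up the Hamiltonian and the optical response, and Sec. IV derives Eq. (1). The memory function is treated in Sec. V and the signal in Sec. VI, followed by conclusions in Sec. VII. The longer proofs are in Appendices A–E.

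## II. TWO EXCITONS IN THE LOWEST LANDAU LEVEL

We consider a clean, infinite QW with one electron subband and one hole subband, and set $l=e^2/\kappa=1$, where $\kappa$ is the dielectric constant. The normalized subband densities $n_e(z)\neq n_h(z)$ need only have finite fourth moments. Infinitely thin layers are allowed.

The in-plane Coulomb potentials ($a,b=e,h$) are positive superpositions of Gaussians:

$$
v_{ab}(r)=\int_0^\infty ds\,\nu_{ab}(s)e^{-sr^2},\qquad
\nu_{ab}(s)=\frac1{\sqrt{\pi s}}\iint dz\,dz'\,n_a(z)n_b(z')e^{-s(z-z')^2}.\tag{4}
$$

Put $\beta=s/(1+2s)$ and $\lambda=1/(1+4s)$. Projecting each Gaussian on the LLL gives the energy $-u(k^2)$ of a magnetoexciton with momentum $\mathbf k$, and the Haldane pseudopotentials [11]:

$$
u(y)=\int ds\,\frac{\nu_{eh}(s)}{1+2s}\,e^{-\beta y},\qquad V_m^{ab}=\int ds\,\nu_{ab}(s)\lambda^{m+1}.\tag{5}
$$

The binding energy is $E_0=u(0)$. Two excitons with momenta $\pm\mathbf k$ have kinetic energy

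$$
K(y)=2[E_0-u(y)]=\tfrac12Jy+O(y^2),\qquad y=k^2 .\tag{6}
$$

This function rises from $0$ to $2E_0$ with $K'>0$. At zero well width, $J=E_0=\sqrt{\pi/2}$.

Let $\mathbf R_{1,2}$ be the guiding centers of the electrons and $\mathbf R_{3,4}$ those of the holes, so that $[X_j,Y_j]=i$ for electrons and $-i$ for holes. Zero total momentum means $\mathbf R_1+\mathbf R_2=\mathbf R_3+\mathbf R_4$. Define

$$
\hat{\mathbf z}\times\mathbf k=\tfrac12(\mathbf R_1-\mathbf R_2-\mathbf R_3+\mathbf R_4),\qquad
\mathbf x=\tfrac12(\mathbf R_1-\mathbf R_2+\mathbf R_3-\mathbf R_4).
$$

The vectors $\mathbf x$ and $\mathbf k$ are a canonical 2D coordinate and momentum. Two of the *e-h* distances equal $k$, and the other two equal $x$. The squared *e-e* and *h-h* distances are $k^2+x^2\mp2L_z$, where $L_z=(\mathbf x\times\mathbf k)_z$ is conserved.

Light creates the isotropic state $\mathbf k=0$, so only $L_z=0$ is optically active. An orthonormal basis of this sector, with measure $dy$, is

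$$
\ell_m(y)=L_m(y)e^{-y/2},\qquad (k^2+x^2)\ell_m=(4m+2)\ell_m,\tag{7}
$$

where $L_m$ is a Laguerre polynomial. In the state $\ell_m$, the two electrons have relative angular momentum $m$, and so do the two holes.

Exchanging either pair multiplies $\ell_m$ by $(-1)^m$. Exchange is therefore the Fourier transformation $\mathcal F$, whose kernel is $\frac12J_0(\sqrt{yy'})$ with $J_0$ the Bessel function. Triplet pairs have odd $m$, and singlet pairs have even $m$. We work at fixed parity, with projector $P=(1\pm\mathcal F)/2$, and identify a sequence $f_m$ with the function $f(y)=\sum_mf_m\ell_m(y)$.

Collecting the six pair interactions gives

$$
h=2E_0-A-A'+V,\qquad A=2u(k^2),\quad A'=2u(x^2)=\mathcal FA\mathcal F,\tag{8}
$$

where $V$ is diagonal with entries $V_m=V_m^{ee}+V_m^{hh}$.

## III. THIRD-ORDER OPTICAL RESPONSE

We use the response formalism and dephasing model of SPP, in the frame rotating at the exciton frequency. The pump induces a linear polarization $p(t)$ that obeys $i\partial_tp=-i\Gamma p+\mu\mathcal E_2(t)$. Here $\Gamma$ is the exciton dephasing rate and $\mu$ is the dipole matrix element.

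Let $U^\dagger$ be the optical transition operator and $N$ the Landau level degeneracy. The correlated two-pair state and the two-exciton amplitude satisfy [5]

$$
i\partial_t|\psi_{XX}\rangle=h|\psi_{XX}\rangle+\tfrac12p^2(t)\,hU^\dagger U^\dagger|0\rangle,\qquad
\chi=N^{-1}\langle0|UU|\psi_{XX}\rangle .\tag{9}
$$

A short probe of area $\mathcal E_1$, arriving at time $|\tau|$, produces for $t>|\tau|$ the polarization

$$
|\tilde P_{XX}(t,\tau)|=\mu^2\mathcal E_1e^{-\Gamma(t-|\tau|)}\,|\chi(t)-\chi(|\tau|)| .\tag{10}
$$

The Pauli-blocking term vanishes faster than any power of $|\tau|$ and does not affect the tail.

For co-circular excitation, $U^\dagger U^\dagger|0\rangle$ is $2NP$ times the normalized product of two zero-momentum excitons, with $P$ the odd projector. In an area $2\pi N$, that product has overlap $\sqrt{2/N}$ with each $\ell_m$, because $\ell_m(0)=1$. Hence $U^\dagger U^\dagger|0\rangle=\sqrt{8N}\,\mathbf 1$, where $\mathbf 1$ is the constant sequence on odd $m$.

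With $w=h\mathbf 1$, Eq. (9) becomes

$$
i\partial_t\chi=\Phi(t)\equiv V^{HF}p^2(t)-4i\int_0^\infty dt'\,\langle w,e^{-iht'}w\rangle\,p^2(t-t'),\qquad V^{HF}=4\langle\mathbf 1,w\rangle .\tag{11}
$$

Let $p^{(2)}(\omega)=\int dt\,e^{i\omega t}p^2(t)$. Then $\Phi(\omega)=\mathcal T(\omega+i0)\,p^{(2)}(\omega)$, where

$$
\mathcal T(\omega)=V^{HF}-4\langle w,(h-\omega)^{-1}w\rangle=V^{HF}+\int\frac{d\varrho(E)}{\omega-E}.\tag{12}
$$

The second equality defines the spectral measure $\varrho$. The memory function of SPP is $S=\mathcal T/V^{HF}$.

## IV. EXACT REDUCTION TO A RANDOM WALK

Define $u_{mn}=\int dy\,\ell_m u\,\ell_n$. Appendix A shows that

$$
\sum_{n\ge0}u_{mn}\xi^n=\int ds\,\nu_{eh}(s)\,\frac{[s+(1+s)\xi]^m}{(1+3s-s\xi)^{m+1}} .\tag{13}
$$

All Taylor coefficients of the integrand are positive, so $u_{mn}>0$. Setting $\xi=\pm1$ and comparing with Eq. (5) gives two sum rules,

$$
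\sum_nu_{mn}=E_0,\qquad \sum_n(-1)^{m+n}u_{mn}=V_m^{eh}.\tag{14}
$$

Between states of equal parity, $A+A'$ has matrix elements $4u_{mn}$. By Eq. (14), their row sum is $2E_0+2V_m^{eh}$. Equation (8) therefore takes the form (1), with

$$
W_m=V_m^{ee}+V_m^{hh}-2V_m^{eh}.\tag{15}
$$

The first term of Eq. (1) generates a symmetric random walk with jump rates $4u_{mn}$. It contains the exciton dispersion, the symmetric interaction and all exchange processes. It annihilates the constant sequence, which is the hidden symmetry of Ref. [2]. It follows that $w_m=W_m$.

To find the sign of $W_m$, let $\delta n(q)$ be the Fourier transform of $\delta n(z)=n_e-n_h$. Equations (4) and (5) give

$$
W_m=\int ds\,\Delta(s)\lambda^{m+1},\qquad
\Delta=\nu_{ee}+\nu_{hh}-2\nu_{eh}=\frac1{2\pi s}\int dq\,e^{-q^2/4s}|\delta n(q)|^2>0 .\tag{16}
$$

Since $\delta n(q)=O(q)$, we have $\Delta\le C\min(s^{1/2},s^{-1/2})$. Here and below, $C$ denotes a constant independent of $m$ and $s$. Thus

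$$
0<W_m\le C(m+1)^{-3/2}.\tag{17}
$$

## V. MEMORY FUNCTION

### A. Absence of a biexciton

For every normalizable $\psi\ne0$ of either parity, Eq. (1) gives

$$
\langle\psi,h\psi\rangle=2\sum_{m,n}u_{mn}|\psi_m-\psi_n|^2+\sum_mW_m|\psi_m|^2>0 .\tag{18}
$$

*The memory function therefore has no biexciton pole, whatever the subband profiles.* This includes the singlet channel, which binds at zero field.

Unequal band offsets, a bias along the growth axis and layer separation all lead to repulsion. The attractive regime of SPP needs an additional mechanism, such as Landau level mixing.

If such a mechanism is modeled by summable pseudopotentials with $\sum_mW_m<0$, the trial sequence (A3) has negative energy for large $R$. This recovers the binding at arbitrarily weak attraction found in Ref. [3].

### B. Low-frequency behavior

Let $E_1$ be the smaller of $2E_0$ and the infimum of the energies of normalizable eigenstates of $h$, if there are any. Appendices B and C prove the following for either parity.

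*One has $E_1>0$. There is a constant $E_s>0$ such that Eq. (2) holds as $\omega\to0$ in the closed upper half-plane. On $[0,E_1)$ the measure $\varrho$ has a density, which is continuously differentiable for $E>0$ and satisfies*

$$
\frac{d\varrho}{dE}=\frac{J}{\ln^2(E_s/E)+\pi^2}+O(E^{1/10}).\tag{19}
$$

In a general 2D scattering problem, a zero-energy resonance can invalidate such a law. The positivity in Eq. (18) excludes this for every well. The exponent $1/10$ is chosen for convenience and is not claimed to be optimal.

### C. Thin wells

For co-circular excitation, summing Eq. (16) over odd $m$ gives the dimensionless coupling

$$
g\equiv\frac{V^{HF}}{J}=\frac1J\int ds\,\frac{\Delta(s)}{2s(1+2s)} .\tag{20}
$$

Let the well become thin compared with $l$ at fixed profile shapes, and put $d=\int dz\,z\,\delta n$. Appendix D shows that, with $l$ restored,

$$
\ln\frac{E_s}{E_0}=\frac1g+O(1),\qquad
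g\simeq\begin{cases}(d/l)^2,&d\ne0,\\[4pt]
\dfrac{\sqrt{2/\pi}}{3l^3}\displaystyle\iint dz\,dz'\,\delta n(z)\,\delta n(z')\,|z-z'|^3,&d=0.\end{cases}\tag{21}
$$

In the first relation, $g$ is the exact quantity (20). The leading term of the memory function is then $S=\{1+g[\ln(-E_0/\omega)+O(1)]\}^{-1}$.

Thus $g$ is the microscopic value of the parameter $|G|$ of SPP. It grows linearly with the field $B$ in a polar well and as $B^{3/2}$ in a symmetric one.

## VI. FWM SIGNAL AND DISCUSSION

Suppose that the pump spectrum is smooth, decreases rapidly together with its derivatives, and vanishes above a detuning $\omega_1<E_1/2$. Such a pump can neither ionize both excitons nor populate a normalizable state. Suppose also that $p^{(2)}(0)\neq0$. Appendix E shows that, as $\tau\to-\infty$,

$$
\text{TI-FWM}\equiv\int dt\,|\tilde P|^2=
\frac{\mu^4\mathcal E_1^2\,|p^{(2)}(0)|^2}{4\Gamma^3}\,J^2\,\bigl|E_s\mathcal N(iE_s|\tau|)\bigr|^2
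\left[1+O\!\left(\frac{\ln^3|\tau|}{|\tau|^{1/10}}\right)\right],\tag{22}
$$

where

$$
\mathcal N(x)=\int_0^\infty\frac{e^{-xv}\,dv}{\ln^2v+\pi^2}\tag{23}
$$

is continued analytically to imaginary $x$. Up to a sign, $\mathcal N$ is the derivative of Ramanujan's integral. The error in Eq. (22) is smaller than every power of $1/\Lambda$. The first terms of the expansion are

$$
\bigl|E_s\mathcal N(iE_s|\tau|)\bigr|^2=\frac1{\tau^2\Lambda^4}\left[1-\frac{3\pi^2}{2\Lambda^2}+O(\Lambda^{-3})\right].\tag{24}
$$

The exponents predicted by SPP therefore hold for the full Coulomb problem, at any strength of the asymmetry and with its dipolar tail included. Beyond the mass $M$, the sample enters every order in $1/\Lambda$ only through $E_s$. In a thin well the amplitude $J$ tends to the magnetoexciton binding energy.

The amplitude differs from that of the separable model. In Ref. [5], $V^{HF}=|u_0|(a/l-l/a)^2$ and $|G|=|u_0|Ma^2$, where $u_0$ is the strength of the Gaussian. The place of $J$ is therefore taken by

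$$
\frac{V^{HF}}{|G|}=\frac J2\left(1-\frac{l^2}{a^2}\right)^2 .\tag{25}
$$

At the same mass, the limiting coefficient of $\tau^{-2}\ln^{-4}|\tau|$ in that model is too small by the factor $4(1-l^2/a^2)^{-4}>4$. Unlike Eq. (8), the Gaussian kernel with $a>l$ does not commute with electron exchange.

A broader pump, including a $\delta$-pulse, also excites the upper part of the spectrum. We have not determined how that part decays, and we have not excluded normalizable states at positive energy. Appendix E shows, however, that it cannot cancel the tail. Let $I_0(\tau)$ denote the leading expression in Eq. (22). For any pump with bounded, rapidly decaying $p(t)$ and $p^{(2)}(0)\ne0$,

$$
\int_{-2T}^{-T}d\tau\ \text{TI-FWM}\ \ge\ [1-o(1)]\int_{-2T}^{-T}d\tau\,I_0(\tau),\qquad T\to\infty .\tag{26}
$$

As in the tail calculation of SPP, the correlated continuum has been given no extrinsic damping. A damping rate $\gamma$ would multiply the kernel in Eq. (11) by $e^{-\gamma t'}$, so observing the power law requires $\gamma|\tau|\ll1$.

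## VII. CONCLUSIONS

In the LLL, the optically active two-exciton problem is exactly a random walk in a positive potential. This structure rules out a biexciton for all subband profiles, fixes the low-frequency memory function, and gives the FWM tail (22) with no model potential.

The results apply to a clean well, without Landau level or subband mixing. For a general well, $E_s$ is determined by the uniquely solvable linear problem (C4) rather than by a closed formula. For a thin well it obeys Eq. (21).

## APPENDIX A

This appendix derives the matrix elements and a uniqueness property of $h$. The Laguerre generating function is

$$
\sum_m\xi^m\ell_m(y)=\frac1{1-\xi}\exp\left[-\frac y2\,\frac{1+\xi}{1-\xi}\right].\tag{A1}
$$

Multiply two copies, with variables $\xi$ and $\xi'$, by $e^{-\beta y}/(1+2s)$ and integrate over $y$. The result is $[1+3s-s(\xi+\xi')-(1+s)\xi\xi']^{-1}$. Its coefficient of $\xi'^m$ gives Eq. (13).

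The operator $e^{-\beta x^2}$ maps $e^{-\sigma y/2}$ to $(1+2\beta\sigma)^{-1}\exp[-\sigma y/(2+4\beta\sigma)]$. Applying this to Eq. (A1) and expanding in $\xi$, we get

$$
(A'\ell_m)(y)=2\int ds\,\nu_{eh}\,\lambda^{m+1}L_m\!\left(\frac{y}{1-4\beta^2}\right)e^{-y/(2+4\beta)} .\tag{A2}
$$

Next, $(1+2s)$ times the fraction in Eq. (13) is the generating function of a sum of two independent random variables:

- a binomial variable with mean $m(1-\beta)$ and variance $m\beta(1-\beta)$;
- a negative binomial variable with mean $(m+1)\beta$ and variance $(m+1)\beta(1+\beta)$.

The mean of $(n-m)^2$ is thus $(2m+1)\beta+2\beta^2\le m+1$. Hence $\sum_nu_{mn}(m-n)^2\le(m+1)E_0$.

We now use the standard logarithmic cutoff for recurrent networks [12],

$$
\eta_m=\max\{0,\ 1-\ln(m+1)/\ln R\}.\tag{A3}
$$

For $m<n$, the difference $\eta_m-\eta_n$ is at most $(n-m)/[(m+1)\ln R]$, and it vanishes if $m+1\ge R$. Therefore $\sum u_{mn}(\eta_m-\eta_n)^2=O(1/\ln R)$.

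Let $\psi$ be a bounded solution of $h\psi=0$, which we may take to be real. Equation (1) gives

$$
\langle\eta\psi,h\,\eta\psi\rangle=2\sum_{m,n}u_{mn}\psi_m\psi_n(\eta_m-\eta_n)^2\to0\qquad(R\to\infty).\tag{A4}
$$

By Eq. (18), the left side is a sum of nonnegative terms, so each of them tends to zero. Since $\eta_m\to1$, it follows that $\psi$ is constant and $W\psi=0$.

*Thus $h\psi=0$ has no nonzero bounded solution. If $W$ is set to zero, its only bounded solutions are constants.*

## APPENDIX B

Here we collect the estimates needed for the resolvent. Put $\alpha=1/10$ and $\bar m=m+1$, and fix any $y_0>0$. For $j=0,1$, we say that $\varphi$ is of *class $j$* if the norm

$$
|\varphi|_j=|\varphi(0)|+\sup_{0<y\le y_0}y^{-\alpha}\,\|\varphi(y\,\cdot)-\varphi(0)\|_{C^{j+\alpha}[1/2,1]}
$$

is finite. Here $C^{j+\alpha}$ is the Hölder space. These norms satisfy $|\varphi\varphi'|_j\le C|\varphi|_j|\varphi'|_j$.

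**Cauchy integrals.** Let $\theta$ be a smooth cutoff, equal to 1 on $[0,y_0/2]$ and to 0 beyond $y_0$. Restrict $\omega$ to an upper half-disk of radius less than $K(y_0/2)$. Put $\mathcal L=-\ln(-\omega)$ and $\rho=4/J$. Then

$$
2\int dy\,\frac{\theta\varphi}{K(y)-\omega}=\rho\,\mathcal L\,\varphi(0)+I_\varphi(\omega),\qquad |I_\varphi|_j\le C|\varphi|_j .\tag{B1}
$$

The bound holds uniformly on the rays $0\le\arg\omega\le\pi$.

To prove it, change variables to $E=K(y)$ and put $\tilde\varphi=2\theta\varphi/K'$, extended by zero. Up to a constant, $I_\varphi$ equals

$$
\int_0^\infty\frac{dE}E\,[\tilde\varphi(E)-\tilde\varphi(0)]\,\frac{\omega}{E-\omega}.
$$

This is a convolution in $\ln E$. Its kernel decays exponentially at both ends, even after multiplication by the weight $(E/|\omega|)^\alpha$. Its singularity is covered by the Plemelj–Privalov theorem [13]: the Cauchy integral of a compactly supported $C^{j+\alpha}$ function is $C^{j+\alpha}$ up to the real axis.

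**Laguerre functions.** Define $r_m=(V_m-A')\ell_m$. Equation (A2) gives $r_m(0)=W_m$. We claim that

$$
|\ell_m|_j\le C\bar m^{\alpha+j/4},\qquad |r_m|_j\le C\bar m^{-3/2+\alpha+j/4}.\tag{B2}
$$

We use $|\ell_m|\le1$ and Theorem 7.6.4 of Ref. [14]. For fixed $i$, the latter states that $L_m^{(i)}(y)=O(m^i)$ when $y\le1/m$, and that $L_m^{(i)}(y)=O(m^{i/2-1/4}y^{-i/2-1/4})$ when $1/m\le y\le{\rm const}$.

Since $\partial_y^iL_m=(-1)^iL_{m-i}^{(i)}$, it follows that $(y\partial_y)^i(\ell_m-1)=O(\bar my)$ for $\bar my\le1$. For $\bar my\ge1$ we have $(y\partial_y)^i\ell_m=O[(\bar my)^{i/2-1/4}]$. Interpolation between successive $i$ gives the first bound in (B2). It also gives $|y\partial_y\ell_m|_j\le C\bar m^{1/2+\alpha+j/4}$.

For the second bound, put $y'=y/(1-4\beta^2)$ and write Eq. (A2) as

$$
r_m=W_m\ell_m+2\int ds\,\nu_{eh}\lambda^{m+1}\left[\ell_m(y)-e^{\beta y'}\ell_m(y')\right].
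$$

The first term obeys the bound by Eq. (17).

For $s\le1/2$, the bracket involves a dilation by $1+O(s^2)$ and a smooth factor $1+O(s)$. Its norm is therefore at most $C(s+s^2\bar m^{1/2})\bar m^{\alpha+j/4}$. Integration against $\nu_{eh}\lambda^{m+1}\le(\pi s)^{-1/2}(1+4s)^{-\bar m}$ supplies the factor $\bar m^{-3/2}$.

For $s>1/2$ we have $\lambda<1/3$ and $\lambda\le1-4\beta^2$. For complex $y$ this gives

$$
\lambda^m|L_m(y')|\le\sum_i\binom mi\lambda^{m-i}\frac{|y|^i}{i!}\le(2/3)^me^{3|y|}.
$$

Since $\int ds\,\nu_{eh}\lambda<\infty$, this range of $s$ contributes an exponentially small term, together with all its derivatives. This proves Eq. (B2).

## APPENDIX C

We now prove the statements of Sec. V B. Let $H_\sigma$ be the space with norm $\|f\|^2=\sum\bar m^\sigma|f_m|^2$, and put $X=H_{5/4}$ and $Y=H_{7/4}$. Equation (17) gives $w\in Y$. Equation (B2) and the Schwarz inequality give

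$$
|f|_0\le C\|f\|_X,\qquad |f|_1\le C\|f\|_Y,\qquad f(0)=\langle\mathbf 1,f\rangle .\tag{C1}
$$

**1. Fredholm form.** In the spirit of Faddeev's method [15], we treat the two pairings of electrons with holes on an equal footing. Define

$$
\zeta=2E_0-\omega,\qquad \mathcal G(y)=\frac1{K(y)-\omega}-\frac1{2\zeta},\qquad \mathcal R=2P\mathcal G .
$$

Using $K-\omega=\zeta-A$ and $PAP=PA'P$, we obtain

$$
(h-\omega)\mathcal R=1+\mathcal K,\qquad \mathcal K=2P\left[V\mathcal G-A'\left(\mathcal G-\frac1{2\zeta}\right)\right].\tag{C2}
$$

Split off the part $\theta/(K-\omega)$ of $\mathcal G$. Its contribution to $(\mathcal Kf)_m$ is

$$
2\int dy\,\frac{\theta r_mf}{K-\omega}=\rho\mathcal LW_mf(0)+I_{r_mf}.
$$

By Eqs. (B1), (B2) and (C1), the map $f\mapsto(I_{r_mf})_m$ is Hilbert–Schmidt. As a function of $\omega$, it is of class 0 from $X$ to $Y$ and of class 1 from $Y$ to $X$. In both cases the controlling sum is $\sum\bar m^{-21/20}$.

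The rest of $\mathcal K$ is analytic in $\omega$. It is compact on $H_0$, because $V_m\to0$ and because the other term is a product of functions of $\mathbf x$ and of $\mathbf k$ that vanish at infinity. It is bounded on $H_2$, the domain of $k^2+x^2$, because these functions have bounded derivatives. By interpolation it is compact on $X$ and on $Y$. Therefore

$$
\mathcal K(\omega)=\rho\mathcal L\,|w\rangle\langle\mathbf 1|+\mathcal K_1(\omega),\tag{C3}
$$

where $\mathcal K_1$ is compact and of class 0 on both $X$ and $Y$, and is of class 1 from $Y$ to $X$.

If a family $\mathcal M$ with this regularity is invertible on both spaces, its inverse has the same regularity. This follows from $d\mathcal M^{-1}=-\mathcal M^{-1}(d\mathcal M)\mathcal M^{-1}$.

**2. The threshold.** Consider the following equations for a sequence $f$ and a number $c$:

$$
(1+\mathcal K_1)f+c\,w=0,\qquad\langle\mathbf 1,f\rangle=1 .\tag{C4}
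$$

Their operator is the identity plus a compact operator. To show that it is invertible at $\omega=0$, it suffices to exclude a homogeneous solution, for which $\langle\mathbf 1,f\rangle=0$.

Such a solution has $f(y)=O(y^\alpha)$. Hence $\mathcal Rf$ converges uniformly in $m$, as $\omega\to0^-$, to a bounded sequence $\mathcal R(0)f$. Equation (14) shows that $h$ is bounded on bounded sequences and on summable sequences. Thus $\psi=\mathcal R(0)f+c\mathbf 1$ satisfies $h\psi=0$, and Appendix A gives $\psi=0$.

Then $0=\langle f,\psi\rangle=2\int dy\,\mathcal G|f|^2$. At $\omega=0$ we have $\mathcal G\ge1/(4E_0)$, so $f=0$ and $c=0$.

For small $\omega$, Eq. (C4) therefore has a unique solution $f_*(\omega),\,c(\omega)$. The function $c$ is of class 1, and $c(0)$ is real. By Eq. (C3), $(1+\mathcal K)f_*=(\rho\mathcal L-c)w$, so

$$
\psi\equiv(h-\omega)^{-1}w=\frac{\mathcal Rf_*}{\rho\mathcal L-c}.
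$$

For $\omega$ off the positive axis, $\psi\in X$ is summable. Summing the components of $(h-\omega)\psi=w$ gives $\mathcal T=-4\omega\langle\mathbf 1,\psi\rangle$. Since $\langle\mathbf 1,\mathcal Rf\rangle=\mathcal G(0)f(0)\pm\frac12\int dy\,\mathcal Gf$, we find

$$
\mathcal T(\omega)=\frac{J}{\mathcal L-c(\omega)/\rho}\left[1+\frac{\omega}{2\zeta}\mp\frac\omega2\int dy\,\mathcal Gf_*\right].\tag{C5}
$$

The bracket is $1+O(\omega\mathcal L)$ and is of class 1, by Eq. (B1) and the bound $\int dy\,|f|\le C\|f\|_X$. With

$$
\ln E_s=-c(0)/\rho ,\tag{C6}
$$

Eq. (C5) gives Eq. (2), with a remainder of class 1 that vanishes at $\omega=0$. Its imaginary part gives Eq. (19).

For small $\omega\ne0$, the equation $(1+\mathcal K)f=f'$ is equivalent to $(1+\mathcal K_1)f+cw=f'$ together with $\langle\mathbf 1,f\rangle=c/(\rho\mathcal L)$. The operator of this system is a small perturbation of the one in Eq. (C4), so it is invertible. The matrix elements of $(h-\omega)^{-1}=\mathcal R(1+\mathcal K)^{-1}$ therefore stay finite at small positive energies. No eigenvalue lies there, and $E_1>0$.

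**3. Positive energies.** Fix $0<E<E_1$, and choose $y_0$ so that $K(y_0/2)>E$. Replace $\mathcal R$ by $\mathcal R+i\mathcal D$, where $\mathcal D$ is diagonal with entries $1/\bar m$. This adds an analytic compact term to $\mathcal K$.

Suppose that $f\in Y$ is a null vector of the modified $1+\mathcal K$ at $E+i0$. At $\omega=E+i\epsilon$, put $\psi_\epsilon=(\mathcal R+i\mathcal D)f$. Then $(h-\omega)\psi_\epsilon\to0$ in $Y$, while $\psi_\epsilon$ stays bounded in the dual of $X$. Hence

$$
\epsilon\|\psi_\epsilon\|^2=-{\rm Im}\langle\psi_\epsilon,(h-\omega)\psi_\epsilon\rangle\to0 .
$$

On the other hand, put $\phi=\theta f/(K-\omega)$. Then $\psi_\epsilon-2P\phi$ is bounded in $H_0$. The kernel of $\mathcal F$ is bounded, so $\langle\phi,\mathcal F\phi\rangle=O(\ln^2\epsilon)$. It follows that

$$
\epsilon\|\psi_\epsilon\|^2\to\frac{2\pi|f(y_E)|^2}{K'(y_E)},\qquad K(y_E)=E .
$$

Thus $f(y_E)=0$. Since $f$ is continuously differentiable there, $\psi_\epsilon$ converges in $H_0$ to a solution of $h\psi=E\psi$. This solution vanishes because $E<E_1$. Finally, ${\rm Im}\langle f,\psi_\epsilon\rangle\ge\langle f,\mathcal Df\rangle-O(\epsilon)$ forces $f=0$.

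The modified $1+\mathcal K$ is therefore invertible on $Y$. It is also invertible on $X$, where it has index zero and dense range. Equation (12) and step 1 now show that $\mathcal T$ extends continuously to $(0,E_1)$ and is locally $C^{1+\alpha}$ there.

## APPENDIX D

To derive Eq. (21), take the profiles $b^{-1}n_{e,h}(z/b)$ with $b\to0$, and let $m$ be odd. Write $\bar W=\sum_mW_m=gJ/4$.

If $d\ne0$, then $\Delta\le Cb^2s^{1/2}$ and $\Delta\simeq2d^2\sqrt{s/\pi}$. Dominated convergence in Eq. (20) gives $\bar W\simeq\frac14\sqrt{\pi/2}\,d^2$.

If $d=0$, then $\Delta\le Cb^4s^{3/2}$, so $W_m\le Cb^4m^{-5/2}$ for $m\ge3$. The leading term, of order $b^3$, is

$$
W_1\simeq\int ds\,\frac{\Delta(s)}{16s^2}=\frac1{12}\iint dz\,dz'\,\delta n(z)\,\delta n(z')\,|z-z'|^3 .
$$

Together with $J\to\sqrt{\pi/2}$, these results give the two values of $g$. In both cases $W_m\le C\bar W\bar m^{-3/2}$, uniformly in $b$.

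Write $\mathcal K_1(0)=\mathcal K^0+W\mathcal R_1$. Here $\mathcal K^0$ is the operator with $W$ set to zero, and

$$
\mathcal R_1=\lim_{\omega\to0}\left(\mathcal R-\rho\mathcal L|\mathbf 1\rangle\langle\mathbf 1|\right).
$$

By Eqs. (B1) and (B2), $|(\mathcal R_1f)_m|\le C\bar m^\alpha\|f\|_X$.

For $W=0$, summing the components of Eq. (C2) and letting $\omega\to0^-$ gives

$$
\langle\mathbf 1,(1+\mathcal K^0)f\rangle=\langle\mathbf 1,f\rangle .\tag{D1}
$$

A null vector of $1+\mathcal K^0$ thus has $\langle\mathbf 1,f\rangle=0$. By Appendix A, $\mathcal R(0)f$ is then constant. Hence $\langle f,\mathcal R(0)f\rangle=0$ and $f=0$, so $1+\mathcal K^0$ is invertible. This argument also applies at $b=0$.

As $b\to0$, $\nu_{eh}$ tends to its upper bound $(\pi s)^{-1/2}$. Dominated convergence in the estimates above shows that $\mathcal K^0$ converges in norm. The inverse of $1+\mathcal K^0$ is therefore uniformly bounded for small $b$.

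At $\omega=0$, Eqs. (C4) and (D1) give

$$
(1+\mathcal K^0)f_*=-W\mathcal R_1f_*-cw,\qquad -c\,\bar W=1+\langle w,\mathcal R_1f_*\rangle .
$$

These imply $\|f_*\|_X\le C(1+\bar W\|f_*\|_X)$. Hence $f_*$ stays bounded and $-c=1/\bar W+O(1)$. Equation (C6) then yields $\ln E_s=1/g+O(1)$.

## APPENDIX E

It remains to pass to the time domain. In Eq. (11), extend the integral to negative $t'$. The added part and the term $V^{HF}p^2$ both decay faster than any power of $t$. Up to such terms,

$$
\Phi(t)=-i\int d\varrho(E)\,p^{(2)}(E)\,e^{-iEt}.\tag{E1}
$$

For the pump of Sec. VI, the integrand is supported in $[0,2\omega_1]$. By Appendix C,

$$
p^{(2)}(E)\frac{d\varrho}{dE}=\frac{Jp^{(2)}(0)\,\vartheta(E)}{\ln^2(E_s/E)+\pi^2}+r(E).
$$

Here $\vartheta$ is a smooth cutoff, equal to 1 near $E=0$ and supported below $E_1$. The remainder $r$ is compactly supported and of class 1, with $r(0)=0$.

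Divide $r$ into smooth dyadic pieces. The piece near energy $E$ has a Fourier transform bounded by $CE^{1+\alpha}\min\{1,(Et)^{-1-\alpha}\}$. The sum over the pieces is $O(t^{-1-\alpha}\ln t)$. Repeated integration by parts shows that removing $\vartheta$ from the main term costs less than any power of $1/t$. Therefore

$$
\Phi(t)=-iJp^{(2)}(0)\,E_s\mathcal N(iE_st)+O(t^{-1-\alpha}\ln t).\tag{E2}
$$

Rotating the contour in Eq. (23) gives

$$
x\mathcal N(x)=\int_0^\infty\frac{e^{-v}\,dv}{(\ln x-\ln v)^2+\pi^2}.
$$

With the weight $e^{-v}$, the variable $\ln v$ has mean $-\gamma_E$ and variance $\pi^2/6$. For $x=iE_s|\tau|$ and $\Lambda_c=\Lambda+i\pi/2$, this gives

$$
x\mathcal N(x)=\Lambda_c^{-2}\left[1-\frac{\pi^2}{2\Lambda_c^2}+O(\Lambda^{-3})\right].
$$

Taking the squared modulus yields Eq. (24).

By Eqs. (10) and (11),

$$
\text{TI-FWM}=\mu^4\mathcal E_1^2\int_0^\infty dt\,e^{-2\Gamma t}\left|\int_0^tdt'\,\Phi(|\tau|+t')\right|^2 .\tag{E3}
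$$

The main term of Eq. (E2) changes by $O(t'/\tau^2)$ between $|\tau|$ and $|\tau|+t'$. Using $\int_0^\infty dt\,t^2e^{-2\Gamma t}=1/(4\Gamma^3)$, we arrive at Eq. (22).

For a general pump, split the integral (E1) with $\vartheta$ and $1-\vartheta$. Let $\Pi(|\tau|)=\Pi_<+\Pi_>$ be the corresponding splitting of $e^{-\Gamma t}\int_0^tdt'\,\Phi(|\tau|+t')$, regarded as a vector in $L^2(dt)$.

The calculation above applies to $\Pi_<$. Asymptotically, it is a fixed vector divided by $|\tau|\ln^2|\tau|$. The part $\Pi_>$ is generated by a finite measure supported away from $E=0$. Hence, for any smooth real $\varphi$ supported in $(1,2)$, the integral $\int d|\tau|\,\varphi(|\tau|/T)\,\Pi_>$ decays faster than any power of $T$.

Now apply the Schwarz inequality,

$$
\int_T^{2T}d|\tau|\,\|\Pi\|^2\ge\frac{\left\|\int d|\tau|\,\varphi(|\tau|/T)\,\Pi\right\|^2}{\int d|\tau|\,\varphi^2(|\tau|/T)} .
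$$

Letting $T\to\infty$, and then letting $\varphi(x)$ approach $1/x$ in $L^2(1,2)$, proves Eq. (26).
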